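\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title[The area bound for minimal surfaces in a slab]
{A short proof of the area bound for minimal surfaces in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe and Daniel showed that a minimal surface spanning a slab, of any genus
and with any number of boundary curves, has at least the area of a catenoidal
waist with the same vertical flux, if its horizontal sections are all oriented
alike. We prove their theorem by one application of the divergence theorem.
The resulting inequality also identifies the waist of least area and the case
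of equality.
\end{abstract}

\maketitle

\section{Introduction}

The catenoid, known since Euler, can be singled out among minimal surfaces in
many ways. Among the connected complete embedded minimal surfaces of finite
total curvature in $\mathbb R^3$, it is the only one with two ends, by a
theorem of Schoen \cite{S}, and the only nonflat one of genus zero, by a
theorem of L\'opez and Ros \cite{LR}.

Inside a slab it can be singled out by its area. Bernstein and Breiner
\cite{BB} proved that the symmetric maximally stable waist of a catenoid has
the least area among embedded minimal annuli spanning the slab, and they
conjectured that the restriction to embedded annuli is unnecessary. Choe and
Daniel \cite{CD} confirmed this for orientable immersed surfaces of arbitrary
topology, assuming that the curves cut out by horizontal planes all turn in
the same direction. Immersed annuli were studied further by Matinpour \cite{M}
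and by Zhigalov \cite{Z}, who found the least area for each rotation number.
The purpose of this note is to give a simpler proof of the theorem of Choe and
Daniel.

The argument of \cite{BB} rests on a convexity theorem of Osserman and
Schiffer \cite{OS} for the lengths of the sections. That of \cite{CD} uses the
Weierstrass representation and the function $\kappa=\ln|g|$, where $g$ is the
Gauss map. The mean of $\kappa$ over a section is shown to be piecewise linear
in the height and continuous across the critical heights, and is compared with
a linear function in three cases. Jensen's inequality for $\cosh^2$ then
produces a comparison waist, which is centered and finally optimized over all
scales.

We owe to \cite{CD} the function $\kappa$, its link with the rotation number,
and the use of the convexity of $\cosh^2$. For annuli, Zhigalov
\cite[Proposition 2.2]{Z} expresses this convexity through the tangent line at
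the mean of $\kappa$. Here no mean is taken. We use the tangent line at the
height $z$, which is the value of $\kappa$ on the standard catenoid, and cancel
the linear term by the divergence of a vector field that vanishes on the
boundary. This removes the study of the mean, the three cases and the
centering. The optimization disappears as well, because the error term in the
resulting inequality \eqref{key} has two factors that can be made to vanish by
rescaling: one gives the waist with the same flux, and the other gives the
waist of least area. The Weierstrass representation is not needed.

Two questions suggested by the proof close the note.

\section{Theorem}

Let $\mathrm H_a=\{|z|\leq a\}\subset\mathbb R^3$ with $a>0$, and put
$$\mathcal C=\{\sqrt{x^2+y^2}=\cosh z\},\qquad
\mathcal C_a=\mathcal C\cap\mathrm H_a,\qquad
\Area(\mathcal C_a)=2\pi\int_{-a}^a\cosh^2t\,\dd t.$$
A \emph{catenoidal waist} is the part of $\mathcal C$ between two horizontal
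planes, or its image under a homothety and a translation. It is
\emph{maximally stable} if the tangents to its meridians along both boundary
circles pass through a single point of the axis. Let $\beta$ be the positive
root of
$$\cosh\beta=\beta\sinh\beta.$$
This equation says that these tangents for $\mathcal C_\beta$ pass through the
origin. So $\frac a\beta\,\mathcal C_\beta$ is a maximally stable waist with
boundary in $\partial\mathrm H_a$.

Let $\Sigma\subset\mathrm H_a$ be a compact immersed minimal surface with unit
normal $N$ and with $\partial\Sigma\subset\partial\mathrm H_a$. We assume that
it is non-planar, meaning that no component lies in a horizontal plane. The
height $z$ is harmonic on $\Sigma$. By the maximum principle and Hopf's lemma,
each component joins the two boundary planes and $\nabla z\neq0$ on
$\partial\Sigma$. The critical points of $z$ are isolated, hence finite in
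number. A regular section $\gamma_t=\{z=t\}\subset\Sigma$ is a union of closed
plane curves. It has the upward conormal $\nu=\nabla z/|\nabla z|$, and we
orient it by $\tau=\nu\times N$. The vertical component of the flux,
\begin{equation}\label{flux}
f=\int_{\gamma_t}\langle\nu,e_3\rangle\,\dd s
 =\int_{\gamma_t}|\nabla z|\,\dd s>0,
\end{equation}
does not depend on $t$, because $\Delta z=0$. For $\mathcal C$ it equals
$2\pi$. As in the proof in \cite{CD}, the sections are said to have the
\emph{same orientation} if the rotation numbers of their components are all
positive or all negative, with one sign for the whole slab.

\begin{theorem}[Choe and Daniel \cite{CD}]\label{main}
Let $\Sigma\subset\mathrm H_a$ be a non-planar compact orientable immersed
minimal surface with $\partial\Sigma\subset\partial\mathrm H_a$, whose
horizontal sections have the same orientation. Let
$\mathcal W=\bigl(\frac f{2\pi}\,\mathcal C\bigr)\cap\mathrm H_a$ be the
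centered catenoidal waist whose flux has the same vertical component $f$ as
that of $\Sigma$. Then
$$\Area(\Sigma)\ \geq\ \Area(\mathcal W)\ \geq\
\Area\Bigl(\frac a\beta\,\mathcal C_\beta\Bigr).$$
Moreover, $\Sigma$ has the same area as one of these two waists if and only if
it is a horizontal translate of that waist.
\end{theorem}

\begin{proof}
We shall show that
\begin{equation}\label{key}
\Area(\Sigma)-\Area(\mathcal C_a)\ \geq\
2\,(f-2\pi)\,(\cosh a-a\sinh a)\sinh a,
\end{equation}
with equality only if $\Sigma$ is a horizontal translate of $\mathcal C_a$.
This implies the theorem, whose statement is invariant under homotheties.
Indeed, rescaling so that $f=2\pi$, we get
$\Area(\Sigma)\geq\Area(\mathcal W)$ with its equality case. Rescaling instead
so that $a=\beta$, we get
$\Area(\Sigma)\geq\Area(\frac a\beta\,\mathcal C_\beta)$ with its equality
case, and this applies in particular to $\Sigma=\mathcal W$.

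Choose the sign of $N$ so that the rotation numbers are positive. If $k$ is the
signed curvature of the plane curve $\gamma_t$ and $r(t)$ is its total rotation
number, then
\begin{equation}\label{rot}
\int_{\gamma_t}k\,\dd s=2\pi r(t)\geq2\pi.
\end{equation}
Away from the critical points of $z$, define a function $\kappa$ and a
horizontal unit vector $\n$ by the first of the formulas
$$N=\frac{\n-\sinh\kappa\;e_3}{\cosh\kappa},\qquad
\nu=\frac{e_3+\sinh\kappa\;\n}{\cosh\kappa},\qquad
|\nabla z|=\frac1{\cosh\kappa};$$
the other two follow from it. Since $\tau=e_3\times\n$, the values of $\dd\n$
are parallel to $\tau$, and $\dd\n(\tau)=k\tau$. Differentiating $N$ gives
\begin{equation}\label{dN}
\dd N=|\nabla z|\,(\dd\n-\nu\,\dd\kappa).
\end{equation}
Thus $\langle\dd N(\tau),\tau\rangle=k|\nabla z|$ and
$\langle\dd N(\nu),\nu\rangle=-\langle\nabla\kappa,\nabla z\rangle$, and the
minimality of $\Sigma$ reads
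\begin{equation}\label{min}
\langle\nabla\kappa,\nabla z\rangle=k|\nabla z|.
\end{equation}
(This is the Cauchy--Riemann equation for $\log g$ used in \cite{CD}.)

Now consider the vector field
$$V=w(z)\,(\kappa-z)\,\nabla z,\qquad\text{where}\quad
w(t)=\cosh^2a-\cosh^2t.$$
By \eqref{min} and $\Delta z=0$,
$$\dv V=-(\kappa-z)\sinh(2z)\,|\nabla z|^2
+w(z)\bigl(k|\nabla z|-|\nabla z|^2\bigr).$$
The graph of $\cosh^2$ lies above its tangent line at $z$, so
$$1=\cosh^2\kappa\,|\nabla z|^2\geq
\bigl(\cosh^2z+(\kappa-z)\sinh(2z)\bigr)|\nabla z|^2.$$
Adding the last two displays, we obtain
\begin{equation}\label{point}
1+\dv V\ \geq\ \bigl(\cosh^2z-w(z)\bigr)|\nabla z|^2+w(z)\,k|\nabla z|,
\end{equation}
with equality exactly where $\kappa=z$.

The field $V$ vanishes on $\partial\Sigma$. Both $V$ and $\dv V$ are bounded,
because $|\kappa||\nabla z|=|\kappa|/\cosh\kappa\leq1$ and $k|\nabla z|$ is a
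normal curvature of $\Sigma$. Hence small disks removed around the critical
points contribute nothing in the limit, and the divergence theorem gives
$\int_\Sigma\dv V=0$. We integrate \eqref{point} by the coarea formula, using
\eqref{flux}, \eqref{rot} and $w\geq0$:
\begin{equation}\label{int}
\begin{split}
\Area(\Sigma)
&\geq f\int_{-a}^a(\cosh^2t-w)\,\dd t+2\pi\int_{-a}^a r\,w\,\dd t\\
&\geq\Area(\mathcal C_a)+(f-2\pi)\int_{-a}^a(\cosh^2t-w)\,\dd t.
\end{split}
\end{equation}
As $\cosh^2t-w=\cosh2t-\sinh^2a$, the last integral is
$2(\cosh a-a\sinh a)\sinh a$. This proves \eqref{key}.

Suppose that equality holds. Then $\kappa=z$, and $r=1$ almost everywhere.
There are no critical points, since $|\kappa|$ would tend to infinity there,
and so $r\equiv1$. Equation \eqref{min} gives $k=1/\cosh z$. Also
$\dd\kappa(\tau)=0$, so \eqref{dN} and the symmetry of $\dd N$ give
$\dd\n(\nu)=0$. If $X$ denotes the position vector, the horizontal vector
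$$P=X-\cosh z\;\n-z\,e_3$$
therefore satisfies
$$\dd P(\tau)=\tau-k\cosh z\;\tau=0,\qquad
\dd P(\nu)=\nu-\frac{\sinh z\;\n+e_3}{\cosh z}=0.$$
Since $k>0$ and $r=1$, each section is a single curve along which $\n$ runs
once around the unit circle. Hence $\Sigma$ is connected, $P$ is constant, and
$X=P+\cosh z\;\n+z\,e_3$ maps $\Sigma$ bijectively onto $P+\mathcal C_a$.
\end{proof}

\begin{remark}
Smoothness up to the boundary is not essential. If $\Sigma$ is only continuous
there, apply \eqref{key} to $\Sigma\cap\mathrm H_b$, where $\pm b$ are regular
values of $z$, and let $b$ increase to $a$. The losses in the two inequalities
of \eqref{int} are nonnegative and nondecreasing in $b$. So equality in the
limit forces equality for every such $b$.
\end{remark}

\medskip
\noindent{\bf Problems.}

{\bf 1.} The orientation hypothesis was used only to get
$\int_{-a}^a(r-1)w\,\dd t\geq0$. When this integral is negative, does the loss
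in \eqref{point} make up for it, so that \eqref{key} still holds? A positive
answer would prove the conjecture of Bernstein and Breiner for all compact
orientable surfaces spanning the slab.

{\bf 2.} Equation \eqref{min} holds for minimal hypersurfaces of
$\mathbb R^n$, with $k$ the sum of the principal curvatures of the section,
but the integral of $k$ is no longer a topological quantity. Under what
conditions on the sections does a field like $V$ yield the volume bound
proposed in \cite[Problem 3]{CD}?

\end{document}
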